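\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\Ml}{\mathcal{M}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dt}{\partial_t}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
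\numberwithin{equation}{section}

\begin{document}

\title[Solvability of the Cotton flow]
{Non-existence, uniqueness and solvability\\ for the Cotton flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the Cotton flow on three-manifolds. This flow was introduced by Ki\c{s}isel, Sar{\i}o\u{g}lu and Tekin (2008), who asked for which initial metrics it can be solved. We prove that a generic smooth metric admits no solution, even locally. On a closed manifold, we show that solutions are unique, and that the solvable metrics are dense and are parametrized by a two-point boundary value problem. There, a solution exists in both time directions if and only if the formal power series converges.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the Cotton flow
\begin{equation}\label{eq:flow}
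\left\{
\begin{aligned}
&\dt g=\Ct(g), && (t,x)\in I\times M,\\
&g|_{t=0}=g_0, && x\in M,
\end{aligned}
\right.
\end{equation}
where $M$ is a connected oriented three-manifold without boundary and $I$ is an interval containing $0$. The unknown $g(t)$ is a Riemannian metric, and
\[
\Ct(g)_{ij}=\eps_i{}^{kl}\,\nabla_k\Big(\Ric_{lj}-\frac14\Scal\, g_{lj}\Big)
\]
is its Cotton--York tensor. Solutions are always understood to be smooth in $(t,x)$, up to $t=0$.

Ki\c{s}isel, Sar{\i}o\u{g}lu and Tekin \cite{KST} proposed \eqref{eq:flow} as a way of deforming a metric towards a conformally flat one. It is the gradient flow of the gravitational Chern--Simons functional \cite{DJT}. It also describes instantons of Ho\v{r}ava--Lifshitz gravity in a limiting regime \cite{BBLP}.

The equation is of third order, and it is degenerate because $\Ct$ is covariant under diffeomorphisms and conformal changes. The existence and uniqueness theory for higher-order curvature flows \cite{BH, Ko15} concerns parabolic equations of even order and does not apply.

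We review what is known about \eqref{eq:flow}. For homogeneous metrics, the flow reduces to ordinary differential equations, which were analyzed in \cite{KST}. See \cite{BBLP, LM} for its combination with the Ricci flow and \cite{CHSV} for homogeneous solitons. In \cite[Section 6]{KST}, it was posed as an open question to determine the conditions on $g_0$ under which a short-time solution exists. Kilicarslan, Dengiz and Tekin \cite{KDT} computed the linearized flow and found the modes $e^{\pm|\xi|^3t/2}$ at the flat metric. They left both existence and uniqueness open. We are not aware of a later result on either question for general initial metrics.

Our aim is to settle these questions. Let $\Ml$ be the space of smooth metrics on $M$ with the $C^\infty_{\rm loc}$ topology, which is a Baire space. Let $\Sl\subset\Ml$ be the set of $g_0$ for which \eqref{eq:flow} has a solution on $[0,T]\times M$ for some $T>0$. When $M$ is closed, we fix $\bar g\in\Ml$ with connection $\bar\nabla$ and set
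\[
\Lambda:=(1+\bar\nabla^*\bar\nabla)^{\frac12},
\qquad
\Ml_\kappa:=\{g\in\Ml \mid \|e^{\Lambda^\kappa}g\|_{L^2}<\infty\}
\]
for $\kappa>0$. With the indicated norm, $\Ml_\kappa$ is an open subset of a Hilbert space. We begin with non-existence.

\begin{theorem}\label{thm:non}
{\rm(i)} For every $g_0$ in a residual subset of $\Ml$, the problem \eqref{eq:flow} has no solution on $[0,T]\times U$ or on $[-T,0]\times U$, for any $T>0$ and any nonempty open set $U\subset M$.

{\rm(ii)} Let $M$ be closed and $0<\kappa<3$. Then $\Sl\cap\Ml_\kappa$ is meagre in $\Ml_\kappa$. In particular, if $(M,\bar g)$ is real analytic, the real analytic metrics outside $\Sl$ are dense in $\Ml$.
\end{theorem}

The equation determines from $g_0$ a formal solution
\begin{equation}\label{eq:formal}
\sum_{j=0}^\infty \frac{t^j}{j!}\,g^{(j)},
\qquad g^{(0)}=g_0,\quad g^{(1)}=\Ct(g_0),\quad\dots,
\end{equation}
where $g^{(j)}$ is a differential expression in $g_0$ of order $3j$.

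\begin{theorem}\label{thm:crit}
Let $M$ be closed.

{\rm(i)} Two solutions on $I\times M$ that agree at one time agree at all times.

{\rm(ii)} The problem \eqref{eq:flow} has a solution on $[-T,T]\times M$ for some $T>0$ if and only if
\begin{equation}\label{eq:crit}
\limsup_{j\to\infty}\Big(\frac{\|g^{(j)}\|_{L^2}}{j!}\Big)^{\frac1j}<\infty.
\end{equation}
In this case, \eqref{eq:formal} converges in $C^\infty$ to the solution for small $|t|$.

{\rm(iii)} If $g_0$ has an orientation-reversing isometry, then $g_0\in\Sl$ if and only if \eqref{eq:crit} holds.
\end{theorem}

The next theorem describes all of $\Sl$ near an arbitrary metric. Five of the six components of the metric can be prescribed at time $0$, and the remaining datum must be given at time $T$. The space $X^s$ is defined in Subsection \ref{ss:not}.

\begin{theorem}\label{thm:bvp}
Let $M$ be closed, $\bar g\in\Ml$, $s\in\N$, and $r=s+\frac32$. There exist a pseudodifferential projection $\Pi$, whose principal symbol has rank one, and constants $\delta,\rho>0$ with the following property. Let $0<T\le\delta^2$, and let $a\in\ker\Pi$ and $b\in\ran\Pi$ be smooth tensors with $\|a\|_{H^{r+3}}+\|b\|_{H^r}\le\delta$. Then $\dt g=\Ct(g)$ has exactly one solution on $[0,T]\times M$ such that
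\begin{gather*}
(1-\Pi)\big(g(0)-\bar g\big)=a,
\qquad
\Pi\big(\Ct(g(T))-\Ct(\bar g)\big)=b,\\
N_T(g):=\|g(0)-\bar g\|_{H^{r+3}}+\|\dt g-\Ct(\bar g)\|_{X^s([0,T])}\le\rho.
\end{gather*}
It satisfies $N_T(g)\les\|a\|_{H^{r+3}}+\|b\|_{H^r}+\sqrt T$. Every $g_0\in\Sl$ sufficiently close to $\bar g$ in $H^{r+3}$ is the initial value of one of these solutions.

In particular, $\Sl$ is dense in $\Ml$.
\end{theorem}

For forward solutions from a metric without symmetry, Theorem \ref{thm:bvp} gives a parametrization and not a closed-form test. With a reflection symmetry, Theorem \ref{thm:crit} leads to explicit examples.

\begin{corollary}\label{cor:ex}
Let $f\in C^\infty(\T)$ be real-valued and nonconstant, and suppose that $f'$ vanishes to infinite order at some point. Then the metric
\[
g_0=e^{2f(x_3)}dx_1^2+e^{-2f(x_3)}dx_2^2+dx_3^2
\]
on $\T^3$ does not belong to $\Sl$.
\end{corollary}

Let us describe the proofs. If $g$ is a solution, then $h:=\Ct(g)$ satisfies
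\begin{equation}\label{eq:sys}
\dt g=h,\qquad \dt h=P_gh,\qquad \dv_gh=0,\qquad \tr_gh=0,
\end{equation}
where $P_g$ is a formally self-adjoint operator of order three. If $g$ is frozen at the flat metric, the last three equations imply
\[
\dt^2h+\frac14\Delta^3h=0.
\]
This equation is elliptic once $\dt$ is given weight three, and so one expects the Cauchy problem to be overdetermined.

The difficulty is that the coefficients of $P_g$ contain three derivatives of $g$, which is all that ellipticity can recover for $h$. However, $g-g_0$ is the time integral of $h$. These top-order errors can therefore be absorbed by a steep weight in time or by working on a short interval. The weight leads to a monotone quantity (Lemma \ref{lem:mono}). Applied to the difference of two solutions, it gives uniqueness and Theorem \ref{thm:non}\,(ii). Applied to derivatives of one solution, it gives Theorem \ref{thm:non}\,(i). For the existence results, we add to $P_g$ a damping term that vanishes on solutions, and we treat the resulting problem on a short interval.

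Several of the tools are borrowed. Deriving a necessary condition on the data from an elliptic component, and violating it with wave packets, is classical for linear equations \cite{Mi85}. For nonlinear equations, see M\'etivier \cite{Me} and Kondo and Okamoto \cite{KO}. The latter paper also controls remainders by the factor of $t$ in the difference between the solution and its datum. The weighted estimate is of Agmon--Nirenberg type \cite{AN}, and passing to a system for the metric and a curvature tensor follows Kotschwar \cite{Ko16}. The boundary conditions in Theorem \ref{thm:bvp} are modeled on the spectral conditions of \cite{APS}, as used in Floer theory \cite{KM}. Smoothness and analyticity are obtained by the parameter trick of \cite{An, EPS}.

\subsection{Notation}\label{ss:not}
We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $\T=\R/2\pi\mathbb Z$, and $\jb{\nu}=(1+\nu^2)^{1/2}$. Unless stated otherwise, a tensor is a real symmetric covariant two-tensor.

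The $L^2$ inner product and norm defined by a metric $g$ are $(\cdot,\cdot)_g$ and $\|\cdot\|_g$. The norms of $L^2$, $H^q$, and $C^j$ refer to a fixed metric $\bar g$, which is the Euclidean one when we work on a coordinate ball. For a compact interval $J$, the space $X^s(J)$ has the norm
\[
\|w\|_{X^s(J)}:=\|w\|_{L^2(J;H^{s+3})}+\|\dt w\|_{L^2(J;H^s)}+\|w\|_{C(J;H^{s+3/2})}.
\]
The letters $c$ and $C$ denote positive constants, and $\les$ is an inequality up to such a constant.

\section{Non-existence}\label{sec:non}

This section contains the proofs of Theorem \ref{thm:non} and Theorem \ref{thm:crit}\,(i). We use the following classical facts; see \cite{DJT, KST}. The tensor $\Ct(g)$ is symmetric, trace-free, and divergence-free. One has $\Ct(e^{2u}g)=e^{-u}\Ct(g)$, and $\Ct(\varphi^*g)=\pm\varphi^*\Ct(g)$ according as the diffeomorphism $\varphi$ preserves or reverses the orientation. Finally, $k\mapsto(\Ct(g),k)_g$ is the first variation of a multiple of the Chern--Simons functional. Note that reversing the orientation of $M$ reverses time in \eqref{eq:flow}.

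Let $D\Ct_g$ be the linearization of $\Ct$ at $g$, and set
\[
P_gk:=D\Ct_g\,k+\frac12(\tr_gk)\,\Ct(g).
\]
Then \eqref{eq:sys} holds for every solution. The second variation of the functional in the directions $k$ and $l$ is
\[
(P_gl,k)_g-2\int\Ct(g)^{ij}\,l_{jm}\,k^m{}_i\,d\mu_g.
\]
This expression and its last term are both symmetric in $k$ and $l$. Hence $P_g$ is formally self-adjoint.

We compute the principal symbol $p(\xi)$ of $P_g$ for $\xi\ne0$. By covariance, $p(\xi)$ annihilates $g$ and all tensors $\xi\otimes\eta+\eta\otimes\xi$. Their orthogonal complement among complex tensors is the plane
\[
\mathcal T_\xi:=\{m\mid \tr_gm=0,\ m(\xi,\cdot)=0\}.
\]
On $\mathcal T_\xi$, the linearizations of $\Ric$ and $\Scal$ have the symbols $\frac12|\xi|^2$ and $0$. Thus
\[
(p(\xi)m)_{ij}=\frac i2|\xi|^2\eps_i{}^{kl}\xi_km_{lj}
\]
for $m\in\mathcal T_\xi$. If $(e^1,e^2,\xi/|\xi|)$ is a positive orthonormal coframe, then
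\begin{equation}\label{eq:symb}
p(\xi)m_\pm=\pm\frac12|\xi|^3m_\pm,
\qquad
m_\pm:=\frac12(e^1\pm ie^2)\otimes(e^1\pm ie^2).
\end{equation}
In particular, the third-order operator $(P_g,\nabla^2\dv_g,\nabla^3\tr_g)$ has an injective symbol.

Let $\Sigma$ be either a closed coordinate ball or, when $M$ is closed, $M$ itself. We call a solution on $[0,T]\times\Sigma$ \emph{$R$-bounded} if
\begin{equation}\label{eq:Rb}
g(t)\ge R^{-1}\bar g,\qquad \|g(t)\|_{C^7(\Sigma)}\le R
\end{equation}
for $0\le t\le T$. Then $h=\dt g$ is bounded in $C^4(\Sigma)$ in terms of $R$. Moreover, the elliptic estimate
\begin{equation}\label{eq:ell}
\|v\|_{H^3}\les\|P_gv\|_g+\|\dv_gv\|_{H^2}+\|\tr_gv\|_{H^3}+\|v\|_g
\end{equation}
holds for $v$ supported in the interior of $\Sigma$, with a constant depending only on $\Sigma$ and $R$.

\begin{lemma}\label{lem:mono}
Given $\Sigma$ and $T,R,K>0$, there are $\beta,\tau_0,C>0$ such that the following holds. Let $g$ be an $R$-bounded solution on $[0,T]\times\Sigma$. Let $k(t)$ be a smooth family of tensors supported in the interior of $\Sigma$, and suppose that $v:=\dt k$ satisfies
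\begin{equation}\label{eq:hyp}
\|\dt v-P_gv\|_g+\|\dv_gv\|_{H^2}+\|\tr_gv\|_{H^3}\le K\|k\|_{H^3}+F(t).
\end{equation}
For $\tau\ge\tau_0$, set $\psi(t):=\tau e^{-\beta t}$, $\phi(t):=\int_0^t\psi$, and
\[
Q(t):=e^{-2\phi}\Big((P_gv,v)_g-\psi\|v\|_g^2-\|k\|_{H^3}^2\Big).
\]
Then
\begin{equation}\label{eq:mono}
Q'(t)\ge e^{-2\phi}\big(\psi^{-1}\|v\|_{H^3}^2-CF^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $y:=(P_g-\psi)v$ and $f:=\dt v-P_gv$, so that $\dt v=y+\psi v+f$. Our choice of $\tau_0$ will ensure $\psi\ge1$. The constants $C_1$ and $C_2$ below do not depend on $\beta$ or $\tau$. By \eqref{eq:ell} and \eqref{eq:hyp},
\begin{equation}\label{eq:m1}
\|v\|_{H^3}^2\le C_1\big(\|y\|_g^2+\psi^2\|v\|_g^2+\|k\|_{H^3}^2+F^2\big).
\end{equation}
Since $P_g$ is formally self-adjoint and $\psi'=-\beta\psi$, we have
\[
\frac d{dt}(y,v)_g=2(y,\dt v)_g+\beta\psi\|v\|_g^2+\mathcal E,
\]
where $\mathcal E$ collects the terms in which $\dt$ falls on $g$. As $\dt g$ is bounded in $C^3$,
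\[
|\mathcal E|\le C\big(\|v\|_{H^3}\|v\|_g+\psi\|v\|_g^2\big)
\le\psi^{-1}\|v\|_{H^3}^2+C_2\psi\|v\|_g^2.
\]
The terms $\pm2\psi(y,v)_g$ cancel in $Q'$, and we obtain
\begin{align*}
e^{2\phi}Q'
&=2\|y\|_g^2+2(y,f)_g+\beta\psi\|v\|_g^2+\mathcal E+2\psi\|k\|_{H^3}^2-2(k,v)_{H^3}\\
&\ge\|y\|_g^2-\|f\|_g^2+(\beta-C_2)\psi\|v\|_g^2+\psi\|k\|_{H^3}^2-2\psi^{-1}\|v\|_{H^3}^2.
\end{align*}
Inserting \eqref{eq:hyp} and \eqref{eq:m1} gives
\begin{align*}
e^{2\phi}Q'-\psi^{-1}\|v\|_{H^3}^2
&\ge(1-3C_1\psi^{-1})\|y\|_g^2+(\beta-C_2-3C_1)\psi\|v\|_g^2\\
&\quad+(\psi-2K^2-3C_1)\|k\|_{H^3}^2-(2+3C_1)F^2.
\end{align*}
It remains to take $\beta=C_2+3C_1$ and $\tau_0=e^{\beta T}(1+2K^2+3C_1)$.
\end{proof}

Next, we introduce the wave packets. Fix $g_*\in\Ml$ and a coordinate ball. On this ball, let $m_+(x)$ be a smooth choice of the tensor in \eqref{eq:symb} for the metric $g_*$ and $\xi=dx_3$, and let $\omega:=\frac12|dx_3|_{g_*}^3$. For a complex-valued $\zeta\in C_c^\infty$ supported inside the ball, define
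\[
W_\la[\zeta]:=\operatorname{Re}\big(\zeta e^{i\la x_3}m_+\big),\qquad\la\ge1.
\]
We write $\Ol(\la^q)$ for a family of tensors, supported in a fixed compact set, whose $C^j$ norm is $O(\la^{q+j})$ for each $j\in\N_0$.

\begin{lemma}\label{lem:wave}
{\rm(i)} If $0<\eps_\la\le\la^{-4}$ and $g_\la=g_*+\eps_\la(W_\la[\zeta]+\Ol(\la^{-1}))$, then
\[
\Ct(g_\la)-\Ct(g_*)=\eps_\la\la^3\big(W_\la[\omega\zeta]+\Ol(\la^{-1})\big)
\]
for large $\la$.

{\rm(ii)} If $u_\la=W_\la[\zeta]+\Ol(\la^{-1})$ and $g_\la\to g_*$ in $C^3_{\rm loc}$, then
\[
\lim_{\la\to\infty}\la^{-3}(P_{g_\la}u_\la,u_\la)_{g_\la}=\frac12\int\omega|\zeta|^2d\mu_{g_*}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:symb}, both $P_{g_*}$ and $D\Ct_{g_*}$ map $W_\la[\zeta]+\Ol(\la^{-1})$ to $\la^3W_\la[\omega\zeta]+\Ol(\la^2)$. In coordinates, $\Ct(g)$ is a sum of terms
\begin{equation}\label{eq:struct}
\Gamma(g)\,\pd^{\gamma_1}g\cdots\pd^{\gamma_l}g,
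\qquad|\gamma_1|+\dots+|\gamma_l|=3,
\end{equation}
with $\Gamma$ real analytic. Hence the Taylor remainder in (i) is $\eps_\la^2\Ol(\la^3)$, and (i) follows. In (ii), replacing $g_\la$ by $g_*$ changes the inner product by $o(\la^3)$. The limit then follows from the pointwise identity $|W_\la[\zeta]|_{g_*}^2=\frac12|\zeta|^2$.
\end{proof}

\subsection{On closed manifolds}
Here we compare the initial values of two solutions.

\begin{proposition}\label{prop:closed}
Let $M$ be closed and $T,R>0$. There are $c,C,\tau_0>0$ with the following property. Let $g$ and $\tilde g$ be $R$-bounded solutions on $[0,T]\times M$ with initial values $g_0$ and $\tilde g_0$, and set $v_0:=\Ct(\tilde g_0)-\Ct(g_0)$. Then
\begin{equation}\label{eq:two}
(P_{g_0}v_0,v_0)_{g_0}\le\tau\|v_0\|_{g_0}^2+\|\tilde g_0-g_0\|_{H^3}^2+Ce^{-c\tau}
\end{equation}
for all $\tau\ge\tau_0$. If $g_0=\tilde g_0$, then $g=\tilde g$.
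\end{proposition}

The last assertion, applied to both orientations, is Theorem \ref{thm:crit}\,(i).

To deduce Theorem \ref{thm:non}\,(ii), let $\Sl_R$ be the set of initial values of $R$-bounded solutions on $[0,\frac1R]\times M$. Then $\Sl=\bigcup_{R\in\N}\Sl_R$. Suppose that the closure of $\Sl_R\cap\Ml_\kappa$ in $\Ml_\kappa$ has an interior point $g_*$. By continuity, \eqref{eq:two} holds for all $g_0$ and $\tilde g_0$ in this closure.

Fix a nonzero real $\chi\in C_c^\infty$ supported in a coordinate ball, and fix $\vartheta>1$ with $\vartheta\kappa<3$. Define
\[
w_\la:=\mathbf 1_{[0,\la^\vartheta]}(\Lambda)W_\la[\chi],
\qquad
\eps_\la:=\la^{-4}e^{-\la^{\vartheta\kappa}},
\qquad
g_\la:=g_*+\eps_\la w_\la.
\]
Then $g_\la\to g_*$ in $\Ml_\kappa$. For all $j,l\in\N_0$, we have
\[
\|w_\la-W_\la[\chi]\|_{H^j}\les\la^{-\vartheta l}\|W_\la[\chi]\|_{H^{j+l}}\les\la^{j-(\vartheta-1)l},
\]
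so that $w_\la=W_\la[\chi]+\Ol(\la^{-1})$. We apply \eqref{eq:two} with $g_0=g_*$, $\tilde g_0=g_\la$, and $\tau=\eta\la^3$. By Lemma \ref{lem:wave}, the left-hand side is at least $c_1\eps_\la^2\la^9$ for some $c_1>0$ and all large $\la$. The first two terms on the right are at most $C\eps_\la^2(\eta\la^9+\la^6)$. For a small fixed $\eta>0$, it follows that
\[
\eps_\la^2\la^9\les e^{-c\eta\la^3}.
\]
This is impossible for large $\la$, since $\vartheta\kappa<3$. Thus $\Sl\cap\Ml_\kappa$ is meagre.

The set $\Ml_\kappa$ contains every metric that is a finite sum of eigentensors of $\Lambda$. Hence it is dense in $\Ml$, and by Baire's theorem so is $\Ml_\kappa\setminus\Sl$. If $(M,\bar g)$ is real analytic and $g\in\Ml_1$, then $u=\cosh(y\Lambda)g$ solves the analytic elliptic system $\pd_y^2u=(1+\bar\nabla^*\bar\nabla)u$ on $(-1,1)\times M$. Therefore $g$ is real analytic. This proves Theorem \ref{thm:non}\,(ii).

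\begin{proof}[Proof of Proposition \ref{prop:closed}]
Set $k:=\tilde g-g$, $\tilde h:=\Ct(\tilde g)$, and $v:=\dt k$. By \eqref{eq:sys},
\begin{gather*}
\dt v-P_gv=(P_{\tilde g}-P_g)\tilde h,\\
\dv_gv=(\dv_g-\dv_{\tilde g})\tilde h,
\qquad
\tr_gv=(\tr_g-\tr_{\tilde g})\tilde h.
\end{gather*}
The segment from $g$ to $\tilde g$ satisfies \eqref{eq:Rb}, and $\tilde h$ is bounded in $C^3$. By the mean value theorem, \eqref{eq:hyp} holds with $F=0$ and with $K$ depending only on $R$. Since $v(T)$ is bounded in $C^3$, integration of \eqref{eq:mono} yields
\begin{equation}\label{eq:int}
Q(0)+\int_0^Te^{-2\phi}\psi^{-1}\|v\|_{H^3}^2dt\le Q(T)\le Ce^{-2\phi(T)}.
\end{equation}
As $\phi(T)=\tau(1-e^{-\beta T})/\beta$, this implies \eqref{eq:two}.

If $g_0=\tilde g_0$, then $Q(0)=0$. For $T'<T$, \eqref{eq:int} gives
\[
\int_0^{T'}\|v\|_{H^3}^2dt\le C\tau e^{-2(\phi(T)-\phi(T'))}.
\]
Letting $\tau\to\infty$, we obtain $v=0$, and hence $k=0$.
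\end{proof}

\subsection{On a coordinate ball}
Without boundary conditions, a cut-off produces errors that need not be exponentially small, so the preceding comparison is not available. We apply Lemma \ref{lem:mono} to the derivatives of a single solution instead.

Let $\Sigma$ be a closed coordinate ball, and let $\chi\ne0$ be a real smooth function supported in its interior. Partial derivatives act on the coordinate components of tensors. For $n\ge2$, define
\[
I_n(g_0):=(P_{g_0}v_0,v_0)_{g_0},
\qquad
v_0:=\chi\,\pd_{x_3}^n\Ct(g_0).
\]

\begin{proposition}\label{prop:local}
Let $n\ge2$ and $T,R,R'>0$. There is a constant $C_*$ such that
\[
I_n(g_0)\le C_*
\]
whenever $\|g_0\|_{C^{n+4}(\Sigma)}\le R'$ and $g_0$ is the initial value of an $R$-bounded solution on $[0,T]\times\Sigma$.
\end{proposition}

We first show that this implies Theorem \ref{thm:non}\,(i). Let $\Sl_R(\Sigma)$ be the set of $g_0\in\Ml$ admitting an $R$-bounded solution on $[0,\frac1R]\times\Sigma$. We claim that it is nowhere dense. Let $\mathcal U$ be an open neighborhood of some $g_*\in\Ml$. Choose $n\ge2$ such that $g_*+u\in\mathcal U$ whenever $u$ is smooth, supported in $\supp\chi$, and small in $C^{n+3}$. Then
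\[
g_\la:=g_*+\la^{-n-4}W_\la[\chi]
\]
belongs to $\mathcal U$ for large $\la$, and $\|g_\la\|_{C^{n+4}(\Sigma)}<R'$ with $R'$ independent of $\la$. By Lemma \ref{lem:wave}\,(i),
\[
\chi\pd_{x_3}^n\Ct(g_\la)=\chi\pd_{x_3}^n\Ct(g_*)+\la^{-1}\big(W_\la[i^n\omega\chi^2]+\Ol(\la^{-1})\big).
\]
In the cross terms of $I_n(g_\la)$, we let $P_{g_\la}$ act on the first summand, so these terms stay bounded. Lemma \ref{lem:wave}\,(ii) now gives $I_n(g_\la)\ge c\la-C$. Consequently, the open set
\[
\{g_0\in\mathcal U\mid\|g_0\|_{C^{n+4}(\Sigma)}<R',\ I_n(g_0)>C_*\}
\]
is nonempty. It is disjoint from $\Sl_R(\Sigma)$ by Proposition \ref{prop:local}, which proves the claim. Theorem \ref{thm:non}\,(i) follows by taking the union over $R\in\N$, over a countable basis of coordinate balls, and over both orientations.

\begin{proof}[Proof of Proposition \ref{prop:local}]
The constants below are uniform over the solutions in the statement. For $2\le j\le n$, consider the assertion
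\begin{equation}\label{eq:Hj}
\|h\|_{L^2([0,T'];H^{j+2}(\Sigma'))}\le C(T',\Sigma')
\end{equation}
for all $T'<T$ and all closed balls $\Sigma'$ in the interior of $\Sigma$. It holds for $j=2$ by \eqref{eq:Rb}. Assume it for some $j$ with $2\le j\le n$. Since $g(t)=g_0+\int_0^th$, we also have
\begin{equation}\label{eq:gj}
\|g\|_{L^\infty([0,T'];H^{j+2}(\Sigma'))}\les1.
\end{equation}

Let $\zeta$ be a real smooth function supported in $\Sigma'$, let $|\alpha|=j$, and set
\[
k:=\zeta\pd^\alpha g,\qquad v:=\dt k=\zeta\pd^\alpha h.
\]
By \eqref{eq:sys},
\begin{gather*}
\dt v-P_gv=[\zeta\pd^\alpha,P_g]h,\\
\dv_gv=-[\zeta\pd^\alpha,\dv_g]h,
\qquad
\tr_gv=-[\zeta\pd^\alpha,\tr_g]h.
\end{gather*}
We expand the first expression, the derivatives of order at most two of the second, and those of order at most three of the third. In view of \eqref{eq:struct}, each is a sum of terms
\[
\Gamma(x,g)\,\pd^{\gamma_0}h\,\pd^{\gamma_1}g\cdots\pd^{\gamma_l}g,
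\qquad
\sum_{i=0}^l|\gamma_i|\le j+3,\quad|\gamma_0|\le j+2.
\]
A term with $j+3$ derivatives on one factor $g$ has the form $\Gamma(g)\,h\,\zeta\pd^{\gamma}\pd^\alpha g$ with $|\gamma|=3$. Up to terms with fewer derivatives, it equals $\Gamma(g)\,h\,\pd^\gamma k$, whose $L^2$ norm is at most $C\|k\|_{H^3}$.

In all other terms, $|\gamma_i|\le j+2$ for every $i$. Since $j\ge2$, at most one $|\gamma_i|$ exceeds $j$. We estimate the factor of highest order in $L^2$ and the others by the embedding $H^2\subset L^\infty$. Together with \eqref{eq:gj}, this proves \eqref{eq:hyp} on $[0,T']$ with
\[
F(t)=C\|h(t)\|_{H^{j+2}(\Sigma')}.
\]

We apply Lemma \ref{lem:mono} on $[0,T']$ with $\tau=\tau_0$. Given $0<T''<T'$, let $\theta$ be smooth and nonincreasing, with $\theta=1$ on $[0,T'']$ and $\theta(T')=0$. Since $Q\le C\|v\|_{H^3}\|v\|_{L^2}$, we have
\[
(\theta^2Q)'\ge c\,\theta^2\|v\|_{H^3}^2-CF^2-C\theta\|v\|_{H^3}\|v\|_{L^2}.
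\]
After integration, Young's inequality and \eqref{eq:Hj} give
\[
Q(0)+\frac c2\int_0^{T''}\|v\|_{H^3}^2dt\le C.
\]
The norms $\|v(0)\|_{L^2}$ and $\|k(0)\|_{H^3}$ involve at most $n+3$ derivatives of $g_0$, so they are bounded. Therefore,
\begin{equation}\label{eq:step}
(P_{g_0}v(0),v(0))_{g_0}+\frac c2\int_0^{T''}\|v\|_{H^3}^2dt\le C.
\end{equation}

If $j\le n-1$, integration by parts shows that the first term is bounded in absolute value by $C\|v(0)\|_{H^2}^2$. This involves $j+5\le n+4$ derivatives of $g_0$. As $\zeta$, $\alpha$, and $T''$ are arbitrary, \eqref{eq:step} proves \eqref{eq:Hj} for $j+1$. By induction, \eqref{eq:step} holds for $j=n$. The choice $\zeta=\chi$ and $\alpha=(0,0,n)$ completes the proof.
\end{proof}

\section{Existence}\label{sec:ex}

Throughout this section, $M$ is closed. Let $\dagger$ denote the adjoint with respect to the fixed metric $\bar g$, and let $\Lambda$ act also on functions and one-forms. Set
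\begin{gather*}
B_g:=(\dv_g)^\dagger\Lambda\dv_g+(\tr_g)^\dagger\Lambda^3\tr_g,\\
L_g:=D\Ct_g-B_g,
\qquad
A:=P_{\bar g}-B_{\bar g}.
\end{gather*}
Then $B_g$ is nonnegative on $L^2$, and $B_g\Ct(g)=0$. Hence every solution of \eqref{eq:flow} satisfies
\begin{equation}\label{eq:second}
\dt^2g=L_g\,\dt g.
\end{equation}
Conversely, let $g$ be a smooth solution of \eqref{eq:second} on $[0,T]$. Then $e:=\dt g-\Ct(g)$ satisfies $\dt e=-B_ge$, so that $\|e\|_{L^2}$ is nonincreasing. Thus
\begin{equation}\label{eq:constraint}
\dt g(0)=\Ct(g(0))
\quad\Longrightarrow\quad
\dt g=\Ct(g)\ \text{ on }[0,T].
\end{equation}
By \eqref{eq:struct} and the Sobolev product estimates, for each $s\in\N_0$ the map $g\mapsto L_g$ is real analytic from the metrics of class $H^{s+3}$ to the bounded operators from $H^{s+3}$ to $H^s$. Moreover, $L_{\bar g}-A$ has order zero.

The operator $A$ is a real, self-adjoint, classical pseudodifferential operator of order three. The symbol of $B_{\bar g}$ is nonnegative with kernel $\mathcal T_\xi$. By \eqref{eq:symb}, the symbol of $A$ is therefore invertible, and its only positive eigenspace is spanned by $m_+$. In particular, $A$ has discrete spectrum, and $\|\jb{A}^{q/3}u\|_{L^2}$ is equivalent to $\|u\|_{H^q}$.

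For $\mu\ge1$ outside the spectrum of $A$, let
\[
\Pi=\Pi_\mu:=\mathbf 1_{(\mu,\infty)}(A)=\frac12\big(1+(A-\mu)|A-\mu|^{-1}\big).
\]
Real powers of positive elliptic operators are classical pseudodifferential operators \cite{Se}. Hence $\Pi$ is such an operator of order zero, and its principal symbol is the orthogonal projection onto the line spanned by $m_+$.

\begin{lemma}\label{lem:lin}
Let $s\in\N_0$, $r=s+\frac32$, and $J=[t_1,t_2]$ with $0<t_2-t_1\le1$. The map
\[
w\mapsto\big(\dt w-Aw,\ (1-\Pi)w(t_1),\ \Pi w(t_2)\big)
\]
is an isomorphism from $X^s(J)$ onto $L^2(J;H^s)\times(1-\Pi)H^r\times\Pi H^r$. Its inverse is bounded independently of $J$.
\end{lemma}

\begin{proof}
We expand in eigentensors of $A$. For an eigenvalue $\nu$, we solve $w_\nu'=\nu w_\nu+f_\nu$ from $t_*=t_1$ if $\nu\le\mu$, and from $t_*=t_2$ if $\nu>\mu$. In both cases the Duhamel kernel is bounded by $C_\mu e^{-\jb\nu|t-t'|}$. Young's inequality gives
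\[
\jb\nu\|w_\nu\|_{L^2(J)}+\|w_\nu'\|_{L^2(J)}+\jb\nu^{\frac12}\|w_\nu\|_{C(J)}
\les\|f_\nu\|_{L^2(J)}+\jb\nu^{\frac12}|w_\nu(t_*)|.
\]
We multiply by $\jb\nu^{s/3}$ and take the $\ell^2$ norm.
\end{proof}

To recover smoothness without shortening the time interval, we use the following form of the parameter trick \cite{An, EPS}. For a smooth vector field $V$, let $U_\sigma$ be the pull-back by its flow at time $\sigma$, and let $\Lie_V$ be the Lie derivative.

\begin{lemma}\label{lem:trick}
Let $E$ and $E'$ be Banach spaces of possibly time-dependent tensors on which $U_\sigma$ acts as a strongly continuous group. Let $\Fl$ map a neighborhood of $z\in E$ into $E'$, and let $l\in\N$. Suppose that
\[
(\sigma,y)\mapsto\Fl_\sigma(y):=U_\sigma\Fl(U_{-\sigma}y)
\]
is of class $C^l$ near $(0,z)$, that $\Fl(z)=0$, and that $D\Fl(z)$ is invertible. Then $\Lie_V^jz\in E$ for $0\le j\le l$.
\end{lemma}

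\begin{proof}
The curve $\sigma\mapsto U_\sigma z$ is continuous in $E$ and satisfies $\Fl_\sigma(U_\sigma z)=0$. By the implicit function theorem, it is of class $C^l$ near $0$. Its $j$-th derivative at $0$ is $\Lie_V^jz$.
\end{proof}

Two observations allow us to check the hypothesis of this lemma. First, let $Z$ be a pseudodifferential operator of order $d$. Its iterated commutators with $\Lie_V$ have order $d$, because $\Lie_V$ has a scalar principal symbol. Hence $U_\sigma ZU_{-\sigma}:H^{q+d}\to H^q$ is smooth in $\sigma$ for the operator norm. Second, $\Ct$ commutes with $U_\sigma$, and $U_\sigma L_{U_{-\sigma}g}U_{-\sigma}$ is the operator $L_g$ constructed with $U_\sigma\bar g$ in place of $\bar g$. By the first observation applied to $\Lambda$, it is smooth in $(\sigma,g)$.

The conclusion of the lemma is used through the estimate
\begin{equation}\label{eq:Lie}
\|u\|_{H^{q+l}}\les\sum_V\sum_{j=0}^l\|\Lie_V^ju\|_{H^q}.
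\end{equation}
Here $V$ runs over a finite family of vector fields that contains, near each point, the three coordinate fields of a chart. In such a chart, \eqref{eq:Lie} follows from Plancherel's theorem.

\subsection{On one-sided intervals}

\begin{proof}[Proof of Theorem \ref{thm:bvp}]
We first choose $\mu$. Fix an admissible value $\mu_0$. The symbol of $B_{\bar g}$ annihilates $m_+$, so $(D\Ct_{\bar g}-A)\Pi_{\mu_0}$ has order two. For $\mu\ge\mu_0$ and $u\in\Pi_\mu H^r$, we obtain
\[
\|\Pi_\mu(D\Ct_{\bar g}-A)A^{-1}u\|_{H^r}\le C\|A^{-1}u\|_{H^{r+2}}\le C\mu^{-\frac13}\|u\|_{H^r},
\]
where $C$ is independent of $\mu$. We fix $\mu$ so large that, by a Neumann series,
\begin{equation}\label{eq:iso}
\Pi D\Ct_{\bar g}:\Pi H^{r+3}\to\Pi H^r\quad\text{is an isomorphism.}
\end{equation}

Let $0<T\le1$, $\bar h:=\Ct(\bar g)$, $G:=(A-\mu)^{-1}\Pi$, and
\[
E:=X^s([0,T])\times H^{r+3},
\qquad
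E':=L^2([0,T];H^s)\times H^r\times H^{r+3}.
\]
To $(w,k)\in E$, we associate
\[
g(t):=\bar g+k+\int_0^t(\bar h+w)\,dt'.
\]
On the ball $\|w\|_{X^s}+\|k\|_{H^{r+3}}\le\rho$, we have $\|g-\bar g\|_{L^\infty H^{s+3}}\les\rho+T$. For small $\rho$ and $T$, we may thus define maps into $E'$ by
\[
\Fl(w,k):=
\begin{pmatrix}
\dt w-L_g(\bar h+w)\\
w(0)+\bar h-\Ct(\bar g+k)\\
(1-\Pi)k-a+G(w(T)-b)
\end{pmatrix}
\]
and
\[
\mathcal A(w,k):=
\begin{pmatrix}
\dt w-Aw\\
w(0)-D\Ct_{\bar g}k\\
(1-\Pi)k+Gw(T)
\end{pmatrix}.
\]
By \eqref{eq:second} and \eqref{eq:constraint}, the smooth zeros of $\Fl$ in this ball correspond exactly to the solutions sought in the theorem.

The linear map $\mathcal A$ is invertible, with a bound independent of $T$. Indeed, its third component determines $(1-\Pi)k$ and $\Pi w(T)$. Lemma \ref{lem:lin} then determines $\Pi w$. By \eqref{eq:iso}, the second component determines first $\Pi k$ and then $(1-\Pi)w(0)$. Another application of Lemma \ref{lem:lin} gives $(1-\Pi)w$.

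The first component of $(D\Fl(w,k)-\mathcal A)(\dot w,\dot k)$ is
\begin{equation}\label{eq:err}
(A-L_{\bar g})\dot w+(L_{\bar g}-L_g)\dot w-(DL)_g\Big[\dot k+\int_0^t\dot w\Big](\bar h+w).
\end{equation}
For $\|(\dot w,\dot k)\|_E\le1$, the three terms are bounded in $L^2H^s$ by $C\sqrt T$, $C(\rho+T)$, and $C(\sqrt T+\rho)$, respectively. The second component is $O(\rho)$, because $r>\frac32$ and $\Ct$ is smooth from $H^{r+3}$ to $H^r$. The third component vanishes. Hence
\[
\|D\Fl(w,k)-\mathcal A\|\les\rho+\sqrt T,
\qquad
\|\Fl(0,0)\|_{E'}\les\|a\|_{H^{r+3}}+\|b\|_{H^r}+\sqrt T.
\]
We choose first $\rho$ and then $\delta$ small. Then $z\mapsto z-\mathcal A^{-1}\Fl(z)$ maps the ball into itself with Lipschitz constant at most $\frac12$. Thus $\Fl$ has a unique zero $z=(w,k)$ in the ball, $\|z\|_E\les\|\Fl(0,0)\|_{E'}$, and $D\Fl(z)$ is invertible.

Since $\bar g$, $a$, and $b$ are smooth, Lemma \ref{lem:trick} applies for every $V$ and $l$. By \eqref{eq:Lie}, $k$ is smooth and $w\in C([0,T];H^q)$ for every $q$. Equation \eqref{eq:second} then shows that $g$ is smooth in $(t,x)$. This proves existence, uniqueness, and the bound for $N_T(g)$.

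Next, let $g$ be any solution with initial value $g_0$. As $T\to0$,
\[
N_T(g)\to\|g_0-\bar g\|_{H^{r+3}}+\|\Ct(g_0)-\bar h\|_{H^r},
\]
and the boundary data of $g$ satisfy $\|a\|_{H^{r+3}}+\|b\|_{H^r}\les N_T(g)$. If $g_0$ is close enough to $\bar g$ in $H^{r+3}$ and $T$ is small, $g$ is therefore one of the solutions constructed above.

Finally, taking $a=b=0$ and $T\to0$, we obtain elements of $\Sl$ that converge to $\bar g$ in $H^{r+3}$. Since $\bar g$ and $s$ are arbitrary, $\Sl$ is dense in $\Ml$.
\end{proof}

\subsection{On two-sided intervals}
From now on, we take $\bar g=g_0$.

\begin{proposition}\label{prop:an}
{\rm(i)} If $g$ solves \eqref{eq:flow} on an open interval containing $0$, then $t\mapsto g(t)\in L^2$ is real analytic near $0$.

{\rm(ii)} If \eqref{eq:crit} holds, there is $T>0$ such that \eqref{eq:formal} converges in $C^\infty(M)$ for all complex $t$ with $|t|<T$. For real $t$, its sum solves \eqref{eq:flow}.
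\end{proposition}

Theorem \ref{thm:crit}\,(ii) follows from this proposition and uniqueness. For Theorem \ref{thm:crit}\,(iii), let $\varphi$ be an orientation-reversing isometry of $g_0$, and let $g$ be a solution on $[0,T]$. Then $\varphi^*g(-t)$ is a solution on $[-T,0]$ with the same initial value. At $t=0$, the $j$-th time derivative of either solution is $g^{(j)}$. Hence they join to a smooth solution on $[-T,T]$, and (ii) applies.

\begin{proof}[Proof of Proposition \ref{prop:an}]
(i) Let $J=[-T,T]$ with $T$ small, and let $h=\dt g$. Choose $\theta\in C_c^\infty((-T,T))$ with $\theta(0)=1$. For $(\sigma,u)$ near $(0,h)$ in $\R\times X^0(J)$, set
\[
\gamma(t):=g(-T)+\int_{-T}^t(1+\sigma\theta')u\,dt'
\]
and
\[
\mathcal G(\sigma,u):=\Big(\dt u-(1+\sigma\theta')L_\gamma u,\ (1-\Pi)(u-h)(-T),\ \Pi(u-h)(T)\Big).
\]
The map $\mathcal G$ is real analytic. As in \eqref{eq:err}, $D_u\mathcal G(0,h)$ differs from the isomorphism of Lemma \ref{lem:lin} by an operator of norm $O(\sqrt T)$, with a constant independent of $\theta$. It is thus invertible for small $T$.

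For small $\sigma$, let $h_\sigma(t):=h(t+\sigma\theta(t))$. If $u=h_\sigma$, then $\gamma(t)=g(t+\sigma\theta(t))$, and \eqref{eq:second} gives $\mathcal G(\sigma,h_\sigma)=0$. Moreover, $h_\sigma\to h$ in $X^0(J)$ as $\sigma\to0$. By the analytic implicit function theorem, $\sigma\mapsto h_\sigma\in X^0(J)$ is real analytic near $0$. Since $h_\sigma(0)=h(\sigma)$, this proves (i).

(ii) We use complexified spaces, and we write $g$ for the formal series \eqref{eq:formal}. Applying the identity $B_\gamma\Ct(\gamma)=0$ to its partial sums $\gamma$, we see that $g$ satisfies \eqref{eq:second} as a formal series.

Since $A$ is self-adjoint and $L_{g_0}-A$ is bounded on $L^2$, the operator $L_{g_0}+i\eta:H^3\to L^2$ is invertible for a large $\eta>0$. Thus
\[
\Phi(u):=(L_u+i\eta)^{-1}:L^2\to H^3
\]
is holomorphic for $u$ in a small complex ball about $g_0$ in $H^3$. By \eqref{eq:crit}, the series $f:=\dt^2g+i\eta\,\dt g$ converges in $L^2$ near $t=0$. Regarding $f$ as given, we find that $g$ is a formal solution of
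\begin{equation}\label{eq:ode}
\dt u=\Phi(u)f(t),\qquad u(0)=g_0.
\end{equation}
This is a holomorphic ordinary differential equation in $H^3$. It has a local holomorphic solution, and its formal solution is unique. Hence $g$ converges in $H^3$ on a disc $|t|<T$. We decrease $T$ so that its values stay in half of the above ball.

Suppose that $g$ converges in $H^l$ on this disc, where $l\ge3$. Then so does $f$. Fix $T'<T$, and let $E=E'$ be the space of continuous $H^3$-valued functions on $|t|\le T'$ that are holomorphic in the interior. Consider
\[
\Fl(u)(t):=u(t)-g_0-\int_0^t\Phi(u)f\,dt'.
\]
We have $\Fl(g)=0$. The derivative $D\Fl(g)$ is the identity minus a Volterra operator whose $n$-th power has norm at most $C^n/n!$, so it is invertible. The map $\sigma\mapsto U_\sigma f$ is of class $C^l$ with values in the continuous $L^2$-valued functions on $|t|\le T'$. Lemma \ref{lem:trick} therefore gives $\Lie_V^jg\in E$ for $j\le l$. By Cauchy's estimates and \eqref{eq:Lie}, the series $g$ converges in $H^{l+3}$ for $|t|<T'$, and hence for $|t|<T$.

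By induction, $g$ converges in $C^\infty(M)$ on the whole disc. For real $t$, it is a Riemannian metric. The tensor $\dt g-\Ct(g)$ is analytic in $t$ and its Taylor series at $0$ vanishes, so $g$ solves \eqref{eq:flow}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
Suppose that $g_0\in\Sl$. The map $x_1\mapsto-x_1$ is an orientation-reversing isometry of $g_0$. By Theorem \ref{thm:crit}\,(iii) and Proposition \ref{prop:an}, the series \eqref{eq:formal} converges in $C^\infty$ for small complex $t$ to a solution $g$. Its components depend only on $t$ and $z:=x_3$.

Let $h=\dt g$ and $Y:=(h,\pd_zh,\pd_z^2h)$. Consider the closed set
\[
Z:=\{z\in\T\mid Y(t,z)=0\text{ for all small }t\}.
\]
At a point where $f'$ vanishes to infinite order, $g_0$ has the same Taylor series as a flat metric. All $g^{(j)}$ with $j\ge1$ vanish there to infinite order, so $Z$ is nonempty.

By \eqref{eq:sys}, we have
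\[
P_gh=\dt h,\qquad\pd_z^2\dv_gh=0,\qquad\pd_z^3\tr_gh=0.
\]
By \eqref{eq:symb}, the coefficient matrix of $\pd_z^3h$ in this system is injective at $t=0$. For $|t|\le T$ with $T$ small, it has a left inverse that is holomorphic in $t$ and continuous in $z$. Hence
\[
\pd_zY=M_0(t,z)Y+M_1(t,z)\dt Y,
\]
where the matrices $M_0$ and $M_1$ are bounded and holomorphic in $t$.

Let $z_0\in Z$ and $y_\varrho(z):=\sup_{|t|\le\varrho}|Y(t,z)|$. Cauchy's estimate gives
\[
y_\varrho(z)\le\frac C{\varrho'-\varrho}\Big|\int_{z_0}^zy_{\varrho'}(z')\,dz'\Big|
\]
for $\varrho<\varrho'\le T$. Iterating $n$ times with steps of length $T/(2n)$, we obtain
\[
y_{T/2}(z)\le\frac1{n!}\Big(\frac{2Cn|z-z_0|}T\Big)^n\sup y_T.
\]
The right-hand side tends to zero as $n\to\infty$ if $|z-z_0|<T/(2eC)$. Thus $Z$ is open. It follows that $Z=\T$ and $\Ct(g_0)=0$.

On the other hand, in the orthonormal frame along the coordinate axes, $\Ric(g_0)$ is diagonal with entries $-f''$, $f''$, and $-2(f')^2$. This gives $\Ct(g_0)_{12}=2(f')^3-f'''$. Therefore,
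\[
\int_\T f'\,\Ct(g_0)_{12}\,dz=\int_\T\big(2(f')^4+(f'')^2\big)dz>0,
\]
which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
S.~Agmon, L.~Nirenberg,
\textit{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space},
Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem{An}
S.~B.~Angenent,
\textit{Nonlinear analytic semiflows},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{APS}
M.~F.~Atiyah, V.~K.~Patodi, I.~M.~Singer,
\textit{Spectral asymmetry and Riemannian geometry. I},
Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem{BH}
E.~Bahuaud, D.~Helliwell,
\textit{Short-time existence for some higher-order geometric flows},
Comm. Partial Differential Equations \textbf{36} (2011), 2189--2207.

\bibitem{BBLP}
I.~Bakas, F.~Bourliot, D.~L\"ust, M.~Petropoulos,
\textit{Geometric flows in Ho\v{r}ava--Lifshitz gravity},
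J. High Energy Phys. \textbf{2010}, no.~4, 131.

\bibitem{CHSV}
E.~Calvi\~no-Louzao, L.~M.~Hervella, J.~Seoane-Bascoy, R.~V\'azquez-Lorenzo,
\textit{Homogeneous Cotton solitons},
arXiv:1303.3872.

\bibitem{DJT}
S.~Deser, R.~Jackiw, S.~Templeton,
\textit{Topologically massive gauge theories},
Ann. Physics \textbf{140} (1982), 372--411.

\bibitem{EPS}
J.~Escher, J.~Pr\"uss, G.~Simonett,
\textit{A new approach to the regularity of solutions for parabolic equations},
Evolution Equations, Lecture Notes in Pure and Appl. Math., vol.~234, Dekker, New York, 2003, 167--190.

\bibitem{KDT}
E.~Kilicarslan, S.~Dengiz, B.~Tekin,
\textit{More on Cotton flow},
J. High Energy Phys. \textbf{2015}, no.~6, 136.

\bibitem{KST}
A.~U.~\"O.~Ki\c{s}isel, \"O.~Sar{\i}o\u{g}lu, B.~Tekin,
\textit{Cotton flow},
Classical Quantum Gravity \textbf{25} (2008), 165019.

\bibitem{KO}
T.~Kondo, M.~Okamoto,
\textit{Non-existence of solutions to a system of quadratic derivative nonlinear Schr\"odinger equations},
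arXiv:2611.13738.

\bibitem{Ko15}
B.~Kotschwar,
\textit{An energy approach to uniqueness for higher-order geometric flows},
arXiv:1501.00213.

\bibitem{Ko16}
B.~Kotschwar,
\textit{A short proof of backward uniqueness for some geometric evolution equations},
arXiv:1501.00946.

\bibitem{KM}
P.~Kronheimer, T.~Mrowka,
\textit{Monopoles and Three-Manifolds},
Cambridge University Press, Cambridge, 2007.

\bibitem{LM}
N.~Lashkari, A.~Maloney,
\textit{Topologically massive gravity and Ricci--Cotton flow},
arXiv:1007.1661.

\bibitem{Me}
G.~M\'etivier,
\textit{Remarks on the well-posedness of the nonlinear Cauchy problem},
Contemp. Math. \textbf{368} (2005), 337--356.

\bibitem{Mi85}
S.~Mizohata,
\textit{On the Cauchy Problem},
Academic Press, Orlando, 1985.

\bibitem{Se}
R.~T.~Seeley,
\textit{Complex powers of an elliptic operator},
Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\end{thebibliography}
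\end{document}
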